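\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Protein-Only Reduction and Uniqueness of the Limit Cycle in an Activator-Inhibitor Network with Arbitrary Time-Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $4$-dimensional activator-inhibitor gene regulatory network depends on a ratio of time-scales $\eps$ and an inverse Hill exponent $\sigma$. Jelbart, Kristiansen and Szmolyan reduced it to a planar protein-only system for $\eps\ll\sigma\ll1$, and located a Hopf bifurcation at $\eps$ of order $\sigma^2$. We show that the reduction requires no small parameter: a globally attracting, locally invariant $C^1$ graph over the protein variables exists for all $\eps>0$ and all $\sigma\in(0,1]$. We then determine the global dynamics for small $\sigma$ and all $\eps>0$, with production rates in a compact set that avoids two half-lines. Either the equilibrium attracts every solution, or there is exactly one periodic orbit and it attracts almost every solution. The two cases are separated by supercritical Hopf bifurcations. Without the restriction on the production rates this is false, because subcritical Hopf bifurcations can occur for arbitrarily small $\eps$ and $\sigma$. Finally, we prove a reduction theorem for networks with any number of genes, under an explicit condition with an optimal constant.
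\end{abstract}

\section{Introduction}

Models of gene regulatory networks (GRNs) are usually simplified in two ways before they are analysed. The mRNA concentrations are eliminated on the grounds that they relax quickly, and steep sigmoidal responses are replaced by switches. Each step is a singular limit. To know what the simplified model says about the original one, we need a description of the dynamics that does not depend on the relative size of the two parameters involved.

\subsection{Model reduction in GRNs}

A standard model for $N$ genes, with mRNA concentrations $r_i$ and protein concentrations $p_i$, is
\begin{equation}\label{eq:network}
r_i'=\mathcal F_i(p)-\gamma_ir_i,\qquad p_i'=\eps(\kappa_ir_i-\delta_ip_i),\qquad i=1,\dots,N .
\end{equation}
All parameters are positive, and $\mathcal F_i\ge0$ is a polynomial in Hill functions $p_j^{n_j}/(\theta_j^{n_j}+p_j^{n_j})$. The quasi-steady state reduction (QSSR) sets $r_i=\mathcal F_i(p)/\gamma_i$. For fixed exponents $n_j$ and $\eps\to0$ it is justified by Fenichel theory \cite{Edwards,Fenichel}, which provides an attracting invariant graph $r=\Psi(p)$ nearby. By a \emph{protein-only reduction} we mean any attracting, locally invariant graph $r=\Psi(p)$, whether or not it is close to the QSSR.

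\subsection{The activator-inhibitor model}

The two-gene network of \cite{Polynikis,Widder} reads, in the scaling of \cite{JKS},
\begin{equation}\label{eq:main}
\begin{aligned}
r_a'&=h^+(p_b)-r_a, &\qquad p_a'&=\eps(\xi_ar_a-p_a),\\
r_b'&=h^-(p_a)-\gamma r_b, & p_b'&=\eps\delta(\xi_br_b-p_b),
\end{aligned}
\end{equation}
where $h^+(p)=1-h^-(p)=p^{1/\sigma}/(1+p^{1/\sigma})$. We write $\xi=(\xi_a,\xi_b)$. There is a unique equilibrium $q$, whose protein coordinates $p_a^*,p_b^*>0$ do not depend on $\eps$. Its linear stability is decided (cf.\ \cite{Widder} and Section~\ref{sec:A2}) by comparing the loop gain $G$ with a threshold $G_H$:
\begin{equation}\label{eq:gain}
G=\frac{h^+(p_a^*)\,h^-(p_b^*)}{\sigma^2},\qquad
G_H(\eps)=\frac{(1+\gamma)(1+\delta)}{\gamma\delta}\,
\frac{(1+\eps)(1+\eps\delta)(\gamma+\eps)(\gamma+\eps\delta)}{\eps\,(1+\gamma+\eps+\eps\delta)^2}.
\end{equation}

Jelbart, Kristiansen and Szmolyan \cite[Thm.~1.1]{JKS} proved three statements about \eqref{eq:main} for small $\sigma$, in terms of $\mu=\eps/\sigma$. First, for small $\mu$ there is a $C^k$ protein-only reduction which is $\cO(\mu)$-close to the QSSR. Second, as $(\sigma,\mu)\to0$, Hopf bifurcations occur only above the ray $\mu=\alpha\sigma$, where
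\[
\alpha=\frac{\gamma(1+\delta)}{\delta(1+\gamma)} .
\]
Third, for fixed $\mu>0$ no invariant manifold converges to the QSSR as $\sigma\to0$. They interpret the last statement as the failure of protein-only reduction for $\mu\sim1$. They leave open the sign of the Lyapunov coefficient, which their numerics suggest is always negative, and the extension of the reduction to \eqref{eq:network}.

System \eqref{eq:main} is also a monotone cyclic system with negative feedback. Such systems obey a Poincar\'e--Bendixson theorem \cite{MPS}. When the equilibrium is unstable they have periodic orbits \cite{HTW,KGM}, one of which bounds an invariant disc \cite{IL}. These results do not determine the number of periodic orbits, and do not show that the disc contains the attractor. Uniqueness and stability of a cycle have been proved for certain feedback loops with step functions \cite{FG,Hastings}, and, under symmetry assumptions, for nonlinearities that are constant outside a small window \cite{PCG}. We know of no such result for \eqref{eq:main}.

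\subsection{Main results}

Let $\mathcal Q=(1,\infty)\times(\gamma,\infty)$. Solutions of \eqref{eq:main} are understood to be non-negative, unless they belong to a locally invariant graph or to the extended system of Section~\ref{sec:A1}.

\begin{thm}\label{thm:main}
Fix $\gamma,\delta>0$. The following assertions hold for system \eqref{eq:main}.
\begin{enumerate}
\item\label{A1} A protein-only reduction always exists. Let $\eps,\xi_a,\xi_b>0$, $\sigma\in(0,1]$ and $R>\max\{\xi_a,\xi_b/\gamma\}$. There is a $C^1$ map $\Psi:[0,R]^2\to\R^2$ whose graph $\mathcal M=\{r=\Psi(p)\}$ is locally invariant and contains every compact invariant subset of $[0,\infty)^4$. Every solution satisfies
\[
|r(t)-\Psi(p(t))|=\cO(\me^{-\lambda t})\quad\text{as }t\to\infty,\qquad\lambda=\tfrac12\min\{1,\gamma\}.
\]
\item\label{A2} For steep switching, the linearisation at $q$ determines the global dynamics. Let $\Lambda\subset(0,\infty)^2\setminus\partial\mathcal Q$ be compact. There is a $\sigma_0>0$ such that the following holds for all $\sigma\in(0,\sigma_0)$, all $\xi\in\Lambda$ and all $\eps>0$.
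\begin{enumerate}
\item If $G\le G_H(\eps)$, then $q$ is globally asymptotically stable.
\item If $G>G_H(\eps)$, then there is exactly one periodic orbit. It is hyperbolic, and it attracts every solution outside the $2$-dimensional stable manifold of $q$.
\item Case (b) occurs if and only if $\xi\in\mathcal Q$ and $\eps$ lies in an interval $(\eps_-,\eps_+)$. Both endpoints are supercritical Hopf bifurcations. As $\sigma\to0$,
\[
\eps_-\sim\frac{\alpha\sigma^2}{G_0},\qquad\eps_+\sim\frac{\alpha G_0}{\sigma^2},\qquad G_0=\Big(1-\frac1{\xi_a}\Big)\Big(1-\frac\gamma{\xi_b}\Big).
\]
\item For $\eps\in(\eps_-,1]$ the period is of exact order $\eps^{-1/2}$, and the projection of the orbit to the protein plane has diameter $\cO(\sqrt\eps)$, uniformly in $\sigma$. If $\eps\to0$ and $\eps/\sigma^2\to\infty$, the area enclosed by this projection is asymptotic to $\eps\,\xi_a\xi_b/(\alpha\gamma)$.
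\end{enumerate}
\item\label{A3} The Hopf bifurcation is not always supercritical. Suppose that $\gamma<1$ or $\gamma\delta<1$. For every sufficiently small $\eps$ there are $\sigma=\cO(\sqrt\eps)$ and $\xi$ at which $q$ undergoes a subcritical Hopf bifurcation. For slightly smaller $\eps$, the equilibrium is stable and there are at least two periodic orbits. If $\gamma<1$, then $\xi$ can be taken arbitrarily close to $(1,\gamma)$. If $\gamma\delta<1$, then $\xi_a$ and $\xi_b$ can be taken arbitrarily large.
\end{enumerate}
\end{thm}

Assertion~\ref{A1} is consistent with the precise non-existence statement in \cite{JKS}. When $\mu$ is not small the invariant graph is no longer close to the QSSR, but it still exists. Assertion~\ref{A3} shows that assertion~\ref{A2} becomes false, in general, if $\Lambda$ is allowed to meet $\partial\mathcal Q$ or to be unbounded.

\begin{remark}\label{rem:exact}
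The values $h^+(p_a^*),h^-(p_b^*)\in(0,1)$ can be prescribed freely by setting $\xi_a=p_a^*/h^+(p_b^*)$ and $\xi_b=\gamma p_b^*/h^-(p_a^*)$. Hence there is a Hopf point for some $\xi$ if and only if $\sigma^2G_H(\eps)<1$. The parabola $\eps=\alpha\sigma^2$ of \cite{JKS} is the leading term of this boundary at the origin.
\end{remark}

Assertion~\ref{A1} relies on the signs of the interactions in \eqref{eq:main}. For general networks a smallness condition is needed. Our second result answers the question about \eqref{eq:network} raised in \cite{JKS}.

\begin{thm}\label{thm:network}
Consider \eqref{eq:network} with arbitrary exponents $n_j>1$, and set
\[
L=\max_i\,\sup_p\,\kappa_i\sum_j|\partial_j\mathcal F_i(p)|=\cO(\max_jn_j),\qquad\eta=\min_i\gamma_i-\eps\max_i\delta_i .
\]
If $2\sqrt{\eps L}<\eta$, then there is a forward invariant $C^1$ graph $r=\Psi(p)$ over $[0,\infty)^N$ which attracts all non-negative solutions exponentially. It satisfies
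\[
|\gamma_i\Psi_i(p)-\mathcal F_i(p)|\le C\eps L\eta^{-1}(1+|p|),
\]
with $C$ independent of $\eps$ and the $n_j$. The constant $2$ cannot be lowered.
\end{thm}

The hypothesis is a version of the sharp spectral gap condition for inertial manifolds \cite{KR,Miklavcic}, and we claim no novelty for the method behind Theorem~\ref{thm:network}.

We briefly describe the proof of Theorem~\ref{thm:main}. The manifold is built by a graph transform. Its tangent planes are controlled by applying Birkhoff's theorem to a cooperative compound system, a known mechanism which is explained in \cite{Sontag}. The additional ingredient is a weighted norm in which the normal directions contract for all parameter values. For assertion~\ref{A2} we show that \emph{every} periodic orbit is attracting. Two exact integral identities give the size of such an orbit, and this reduces the problem to three limiting regimes. In the regime where $\eps$ stays positive we use monotonicity and sublinearity of a return map, in the spirit of \cite{FG}.

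\subsection{Overview}

In Section~\ref{sec:proofs} we prove Theorem~\ref{thm:main}, using a proposition on periodic orbits that is established in Section~\ref{sec:dynamics}. Section~\ref{sec:outlook} lists what remains open. The appendices contain the graph transform, the proof of Theorem~\ref{thm:network}, and a monotonicity lemma for a Melnikov function.

\section{Proofs}\label{sec:proofs}

\subsection{Assertion \ref{A1}}\label{sec:A1}

Consider a system
\begin{equation}\label{eq:abstract}
p'=w-\Gamma_1p,\qquad w'=F(p)-\Gamma_2w,\qquad(p,w)\in\R^N\times\R^N,
\end{equation}
with constant matrices $\Gamma_1,\Gamma_2$. Assume that $F$ is $C^1$ with bounded derivative, and that $F(p)-F_\infty p$ is bounded for some matrix $F_\infty$. Along a solution, the slope $J$ of a transported $N$-plane and the normal component $z=\delta w-J\,\delta p$ of a variation satisfy
\begin{equation}\label{eq:riccati}
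J'=DF(p(t))-\Gamma_2J+J\Gamma_1-J^2,\qquad z'=-(\Gamma_2+J)z .
\end{equation}
The following form of the graph transform is proved in Appendix~\ref{app:graph}.

\begin{lemma}\label{lem:graph}
Let $\mathcal J$ be a compact convex set of matrices which contains a solution $J_0$ of $F_\infty-\Gamma_2J_0+J_0\Gamma_1-J_0^2=0$. Suppose that there are $C,T_0,\lambda>0$ such that, uniformly over all solutions of \eqref{eq:abstract} and all initial slopes in $\mathcal J$:
\begin{enumerate}
\item[(H1)] $\|J(t)\|\le C$ for $t\ge0$, and $J(t)\in\mathcal J$ for $t\ge T_0$;
\item[(H2)] $|z(t)|\le C\me^{-\lambda t}|z(0)|$ for $t\ge0$;
\item[(H3)] $J(t)-\tilde J(t)\to0$ as $t\to\infty$, for any two slopes along the same solution.
\end{enumerate}
Then \eqref{eq:abstract} has an invariant $C^1$ graph $w=\Phi(p)$ over $\R^N$ with $D\Phi\in\mathcal J$, and all solutions satisfy
\begin{equation}\label{eq:attract}
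|w(t)-\Phi(p(t))|\le C\me^{-\lambda t}|w(0)-\Phi(p(0))|,\qquad t\ge0 .
\end{equation}
\end{lemma}

Let $a_1\le a_2$ be the numbers $1,\eps$ in increasing order, and let $b_1\le b_2$ be the numbers $\gamma,\eps\delta$ in increasing order. Put $\Gamma_k=\operatorname{diag}(a_k,b_k)$ and $w=p'+\Gamma_1p$. This linear change of variables maps graphs over $p$ to graphs over $p$. It turns \eqref{eq:main} into \eqref{eq:abstract} with
\[
F(p)=\big(F_a(p_b),F_b(p_a)\big)=\big(\eps\xi_ah^+(p_b),\,\eps\delta\xi_bh^-(p_a)\big).
\]
Write $\varphi_a=F_a'(p_b)\ge0$, $\varphi_b=-F_b'(p_a)\ge0$ and $J=\begin{pmatrix}m_a&\beta_a\\-\beta_b&m_b\end{pmatrix}$. The Riccati equation becomes
\begin{equation}\label{eq:ric2}
\begin{aligned}
m_a'&=\beta_a\beta_b-m_a(m_a+a_2-a_1),&\qquad\beta_a'&=\varphi_a-(a_2-b_1+m_a+m_b)\beta_a,\\
m_b'&=\beta_a\beta_b-m_b(m_b+b_2-b_1),&\beta_b'&=\varphi_b-(b_2-a_1+m_a+m_b)\beta_b .
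\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 1: extension to $\R^4$.}
Choose $J_0$ with $\beta_a=\beta_b$ large, and with $m_a,m_b>0$ determined by $m_a'=m_b'=0$. Then $J_0$ is stationary for \eqref{eq:ric2} when $\varphi_a,\varphi_b$ take suitable constant values $\varphi_a^\infty,\varphi_b^\infty>0$. Extend $F_a,F_b$ from $[0,R]$ to $C^1$ functions on $\R$ such that $\varphi_a,\varphi_b$ are positive away from $0$ and equal $\varphi_a^\infty,\varphi_b^\infty$ near $\pm\infty$. By monotonicity, $q$ is the only equilibrium of the extended system.

We claim that $\int_0^1\varphi_a\,dt$ and $\int_0^1\varphi_b\,dt$ have a positive lower bound, common to all its solutions. If the first integral tends to zero along a sequence of solutions, then $p_b\to0$ in measure on $[0,1]$. If the initial values have a bounded subsequence, we obtain a limiting solution with $p_b\equiv0$. Then $F_b(p_a)\equiv0$, so $p_a$ is constant and the solution is an equilibrium. This contradicts $p_b^*>0$. Otherwise, divide each solution by the norm of its initial value. In the limit we obtain a non-zero solution of the linear system with $F(p)=F_\infty p$ and $p_b\equiv0$. But $p_b\equiv0$ forces $p_a\equiv0$ and $w\equiv0$, again a contradiction. The second integral is treated in the same way.

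\medskip\noindent\emph{Step 2: the slopes.}
Suppose that $m_a,m_b,\beta_a,\beta_b>0$ at $t=0$, and set
\[
W=\exp\Big(\int_0^t(m_a+m_b)\Big)\,(1,\,m_a,\,m_b,\,\beta_a,\,\beta_b,\,\det J).
\]
By \eqref{eq:ric2}, this vector solves the linear cooperative system
\begin{align*}
W_1'&=W_2+W_3,& W_4'&=\varphi_aW_1-(a_2-b_1)W_4,\\
W_2'&=W_6-(a_2-a_1)W_2,& W_5'&=\varphi_bW_1-(b_2-a_1)W_5,\\
W_3'&=W_6-(b_2-b_1)W_3,& W_6'&=\varphi_bW_4+\varphi_aW_5-(a_2+b_2-a_1-b_1)W_6 .
\end{align*}
Thus $W$ stays positive and $W_1\ge1$. It follows that $J$ exists for all $t\ge0$, with uniform bounds on bounded time intervals.

The couplings $1\to\{4,5\}\to6\to\{2,3\}\to1$ join any two indices in at most four steps. By Step 1, all entries of the propagator over any time interval of length $4$ therefore lie in a fixed compact subinterval of $(0,\infty)$. Hence there is a $C_1$, independent of the solution and of $J(0)$, such that
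\begin{equation}\label{eq:box}
m_a,m_b,\beta_a,\beta_b\in[C_1^{-1},C_1]
\end{equation}
for $t\ge4$. By Birkhoff's theorem \cite{Birkhoff}, matrices with entries in a fixed compact subinterval of $(0,\infty)$ contract Hilbert's projective metric on the positive orthant by a fixed factor less than $1$. So any two positive solutions $W$ become proportional at a uniform exponential rate, which gives (H3).

Next, $d=m_a-m_b$ satisfies
\[
d'=m_b(m_b+b_2-b_1)-m_a(m_a+a_2-a_1).
\]
Let $I$ be the closed interval with endpoints $0$ and $(b_2-b_1)-(a_2-a_1)$. Comparing the factors shows that $d'<0$ to the right of $I$ and $d'>0$ to the left. So the condition $d\in I$ is preserved. Let $\mathcal J$ be the compact convex set defined by \eqref{eq:box} and $d\in I$. Then (H1) holds with $T_0=4$. The stationary matrix $J_0$ has $d\in I$, so it lies in $\mathcal J$ after enlarging $C_1$.

\medskip\noindent\emph{Step 3: normal contraction.}
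The normal equation is $z_a'=-(a_2+m_a)z_a-\beta_az_b$, $z_b'=\beta_bz_a-(b_2+m_b)z_b$. Define
\[
Z=\frac{z_a^2}{\beta_a}+\frac{z_b^2}{\beta_b}.
\]
The mixed terms in $Z'$ cancel, and \eqref{eq:ric2} gives
\[
Z'=-\Big(a_2+b_1+d+\frac{\varphi_a}{\beta_a}\Big)\frac{z_a^2}{\beta_a}-\Big(a_1+b_2-d+\frac{\varphi_b}{\beta_b}\Big)\frac{z_b^2}{\beta_b}.
\]
For $d\in I$, both $a_2+b_1+d$ and $a_1+b_2-d$ lie between $a_2+b_1$ and $a_1+b_2$. Since $a_2\ge1$ and $b_2\ge\gamma$, we get $Z'\le-\min\{1,\gamma\}Z$. Together with (H1), this proves (H2) with $\lambda=\frac12\min\{1,\gamma\}$.

Lemma~\ref{lem:graph} now applies, and we let $\mathcal M$ be the part of the graph over $[0,R]^2$. Solutions of \eqref{eq:main} satisfy $\limsup p_a\le\xi_a$ and $\limsup p_b\le\xi_b/\gamma$, so they eventually solve the extended system. On a compact invariant set, $p_a\le\xi_a$ and $p_b\le\xi_b/\gamma$ hold at all times. Both claims therefore follow from \eqref{eq:attract}.\qed

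\begin{remark}
Only the monotonicity and $C^1$ regularity of $h^\pm$ were used, together with $(h^\pm)'\ne0$ on $(0,\infty)$. The two Hill exponents may therefore differ. We do not claim that $\Psi$ is unique or non-negative away from the attractor.
\end{remark}

\subsection{Assertion \ref{A2}}\label{sec:A2}

Put $\hat\xi_b=\xi_b/\gamma$, $x=p_a-p_a^*$, $y=p_b-p_b^*$ and
\[
f(y)=\xi_ah^+(p_b^*+y)-p_a^*,\qquad g(x)=p_b^*-\hat\xi_bh^-(p_a^*+x).
\]
Both functions are increasing and vanish at $0$, and $f'(0)g'(0)=G$. With a dot for differentiation with respect to the slow time $\eps t$, system \eqref{eq:main} becomes
\begin{equation}\label{eq:second}
\ddot x+A_1\dot x+A_0x=A_0f(y),\qquad\ddot y+B_1\dot y+B_0y=-B_0g(x),
\end{equation}
where $A_0=1/\eps$, $A_1=1+1/\eps$, $B_0=\gamma\delta/\eps$ and $B_1=\delta+\gamma/\eps$. Define
\begin{equation}\label{eq:omega}
\omega^2=\frac{A_0B_1+A_1B_0}{A_1+B_1},\qquad\Omega^2=\omega^2+\Big(\frac{A_0-B_0}{A_1+B_1}\Big)^2 .
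\end{equation}

The characteristic polynomial at $q$ is $(\lambda^2+A_1\lambda+A_0)(\lambda^2+B_1\lambda+B_0)+A_0B_0G$. It has roots on the imaginary axis exactly when $A_0B_0G=A_1B_1\Omega^2$, which is the condition $G=G_H(\eps)$. These roots are $\pm\mi\omega$, and the other two are then stable. Taking moduli at $\mi\omega$ shows that $G_H>1$. The derivative of the polynomial at $\mi\omega$ has real part $-2(A_1+B_1)\omega^2\ne0$, so the crossing is transverse in $G$, and also in $\eps$ wherever $G_H'\ne0$. By comparison with $G=0$ and $G\to\infty$, the equilibrium is a sink for $G<G_H$, and has two stable and two unstable eigenvalues for $G>G_H$.

The main step is the following result, which is proved in Section~\ref{sec:dynamics}.

\begin{proposition}\label{prop:key}
Let $\Lambda\subset\mathcal Q$ be compact. For all sufficiently small $\sigma$, all $\xi\in\Lambda$ and all $\eps\in(0,1]$:
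\begin{enumerate}
\item[(i)] If there is a periodic orbit, then $G>G_H(\eps)$. The orbit is hyperbolic and attracting, and satisfies the estimates in assertion~\ref{A2}(d).
\item[(ii)] If $G=G_H(\eps)$, then the first Lyapunov coefficient at $q$ is negative.
\end{enumerate}
\end{proposition}

The second-order equations with parameters $(\eps,\gamma,\delta)$, written in the original time $t$, coincide with \eqref{eq:second} for the parameters $(1/\eps,\delta,\gamma)$ and the same $f,g$. Hence the proposition also holds for $\eps\ge1$, apart from the estimates in (d).

If $\xi\in\Lambda\setminus\mathcal Q$, then $\min\{\xi_a,\hat\xi_b\}\le1-c$ for some $c=c(\Lambda)>0$. On the rectangle $0\le p_a\le\xi_a$, $0\le p_b\le\hat\xi_b$ we then have
\[
\sup f'\cdot\sup g'=\cO\big(\sigma^{-2}(1-c)^{1/\sigma-1}\big)<1
\]
for small $\sigma$. In particular $G<1<G_H$. On a periodic orbit, $x$ is a weighted average of past values of $f(y)$, and $y$ is one of $-g(x)$. So $\operatorname{osc}x\le\sup f'\cdot\sup g'\cdot\operatorname{osc}x$, and there is no periodic orbit.

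We can now prove (a)--(c). Every $\omega$-limit set lies in $\mathcal M$, where the flow is planar and $q$ is the only equilibrium.

If $G\le G_H$, there are no periodic orbits and $q$ is asymptotically stable; when $G=G_H$ this uses Proposition~\ref{prop:key}(ii). By the Poincar\'e--Bendixson theorem every $\omega$-limit set contains $q$, and hence equals $\{q\}$. This proves (a).

If $G>G_H$, then (H2) shows that the two stable eigenvalues are the ones normal to $\mathcal M$. So $q$ is a source in $\mathcal M$. An $\omega$-limit set other than $\{q\}$ therefore contains a periodic orbit, and equals it because the orbit is attracting. In particular a periodic orbit exists. Two distinct periodic orbits would both surround $q$, and would bound an invariant annulus in $\mathcal M$ without equilibria. A point just outside the inner orbit would converge in backward time to a periodic orbit that is not attracting. This orbit has $p>0$, and hence $r>0$ by variation of constants, so it contradicts Proposition~\ref{prop:key}. This proves (b).

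Finally, for $\xi\in\mathcal Q$ we have $\sigma^2G\to G_0$; see Section~\ref{sec:apriori}. The positive rational function $G_H$ satisfies $G_H\sim\alpha/\eps$ as $\eps\to0$ and $G_H\sim\eps/\alpha$ as $\eps\to\infty$. For large $G$ the set $\{G_H<G\}$ is thus an interval with endpoints $\eps_-\sim\alpha/G$ and $\eps_+\sim\alpha G$, at which $G_H'\neq0$. With Proposition~\ref{prop:key}(ii), this proves (c).\qed

\subsection{Assertion \ref{A3}}

Let $\eps$ be small and $\theta\in(0,1)$. Put $\sigma=\theta/\sqrt{G_H(\eps)}$, and choose $\xi$ as in Remark~\ref{rem:exact} so that $h^+(p_a^*)=h^-(p_b^*)=\theta$. Then $G=G_H(\eps)$. For fixed $\eps$, the formulas in that remark give $\xi\to(1,\gamma)$ as $\theta\to0$, and $\xi_a,\xi_b\to\infty$ as $\theta\to1$. We compute the sign of the first Lyapunov coefficient, with errors that are uniform in $\theta$.

Rescale time so that the Hopf frequency is $1$, and let $\partial$ denote the new time derivative. Then \eqref{eq:second} reads $P_a(\partial)x=d_af(y)$, $P_b(\partial)y=-d_bg(x)$, where
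\[
P_j(\lambda)=e_j\lambda^2+\lambda+d_j,\qquad e_a=\frac\omega{A_1},\quad e_b=\frac\omega{B_1},\quad d_a=\frac{A_0}{A_1\omega},\quad d_b=\frac{B_0}{B_1\omega}.
\]
These four constants are of exact order $\sqrt\eps$. By \eqref{eq:omega},
\[
s:=e_a+e_b=d_a+d_b,\qquad m:=d_a-e_a=e_b-d_b=\frac{A_0-B_0}{(A_1+B_1)\omega}.
\]
With $\zeta=m+\mi$ we have $P_a(\mi)=\zeta$ and $P_b(\mi)=-\bar\zeta$. The Hopf condition is $d_ad_bG=|\zeta|^2$, that is, $\sigma=\theta\sqrt{d_ad_b}/|\zeta|$.

Let $\varrho=\sqrt{d_a/d_b}$, which tends to $\delta^{-1/2}$ as $\eps\to0$. Measuring $x$ in units of $\sigma\varrho p_a^*$ and $y$ in units of $\sigma p_b^*$, we obtain
\[
P_a(\partial)x=|\zeta|\big(y+\tfrac12f_2y^2+\tfrac16f_3y^3+\cdots\big),\qquad
P_b(\partial)y=-|\zeta|\big(x+\tfrac12g_2x^2+\tfrac16g_3x^3+\cdots\big).
\]
The function $h=h^+$ satisfies $\sigma p(\log h')'=1-2h-\sigma$ and $\sigma^2p^2(\log h')''=-2h(1-h)-\sigma(1-2h-\sigma)$. Therefore
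\begin{equation}\label{eq:jets}
\begin{aligned}
f_2&=-(1-2\theta)-\sigma,&\qquad f_3-f_2^2&=-2\theta(1-\theta)+\sigma(1-2\theta)+\sigma^2,\\
g_2&=\varrho(1-2\theta-\sigma),& g_3-g_2^2&=\varrho^2\big[-2\theta(1-\theta)-\sigma(1-2\theta)+\sigma^2\big].
\end{aligned}
\end{equation}

On the centre manifold we use the normal form $\partial z=\mi z+c_1z^2\bar z+\cdots$. The first Lyapunov coefficient has the sign of $\re c_1$ \cite{Kuznetsov}. Substitute
\[
x=x_1z+\bar x_1\bar z+\tfrac12x_2z^2+x_0z\bar z+\tfrac12\bar x_2\bar z^2+x_3z^2\bar z+\cdots
\]
and the analogous series for $y$, with $y_1=1$ and $x_1=\bar\zeta/|\zeta|$. Let $\chi=P_aP_b+|\zeta|^2$. The quadratic terms give, for $k=0,2$,
\[
x_k=\frac{|\zeta|P_b(k\mi)f_2-|\zeta|^2g_2x_1^k}{\chi(k\mi)},\qquad
y_k=-\frac{|\zeta|^2f_2+|\zeta|P_a(k\mi)g_2x_1^k}{\chi(k\mi)}.
\]
The terms in $z^2\bar z$ give
\begin{align*}
P_a(\mi)x_3+P_a'(\mi)c_1x_1&=|\zeta|(y_3+N_f),& N_f&=\tfrac12f_3+f_2(y_0+\tfrac12y_2),\\
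P_b(\mi)y_3+P_b'(\mi)c_1&=-|\zeta|(x_3+x_1N_g),& N_g&=\tfrac12g_3+g_2(x_0+\tfrac12x_2\bar x_1^2).
\end{align*}
Eliminating $x_3,y_3$ yields $c_1=-|\zeta|^2\mathcal N/\chi'(\mi)$, where
\[
\mathcal N=N_f+N_g=\tfrac12(f_3+g_3)-(f_2^2+g_2^2)\Theta+f_2g_2\Xi,
\]
\[
\Theta=\frac{|\zeta|^2}{\chi(0)}+\frac{|\zeta|^2}{2\chi(2\mi)},\qquad
\Xi=\frac{|\zeta|\Delta}{\chi(0)}+\frac{P_b(2\mi)\zeta^2-P_a(2\mi)\bar\zeta^2}{2|\zeta|\chi(2\mi)},\qquad\Delta=d_b-d_a .
\]

We have $\chi(0)=1+\cO(s^2)$ and $\chi(2\mi)=-3-6\mi s+\cO(s^2)$, with real remainders. Also $P_b(2\mi)-P_a(2\mi)=-3\Delta-8m$ and $P_b(2\mi)+P_a(2\mi)=4\mi-3s$, so that
\[
P_b(2\mi)\zeta^2-P_a(2\mi)\bar\zeta^2=3\Delta-6\mi ms+\cO(s^3).
\]
Consequently
\[
\re\Theta=\tfrac56+\cO(s^2),\qquad\im\Theta=\tfrac13s+\cO(s^3),\qquad\Xi=\tfrac12\Delta+\mi s(\Delta+m)+\cO(s^3).
\]
Moreover $\chi'(\mi)=-2s+2\mi\big(1+m(e_b-e_a)\big)$ and $\Delta+2m=e_b-e_a$. Hence $\re c_1$ has the sign of
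\begin{align*}
\mathcal L&:=\frac2s\Big[s\re\mathcal N-\big(1+m(e_b-e_a)\big)\im\mathcal N\Big]\\
&=(f_3-f_2^2)+(g_3-g_2^2)-(e_b-e_a)f_2g_2+\cO(\eps).
\end{align*}
Inserting \eqref{eq:jets} and $\sigma(1-\varrho^2)=\theta\varrho\Delta+\cO(s^3)$, we arrive at
\begin{equation}\label{eq:lyap}
\mathcal L=-2\theta(1-\theta)(1+\varrho^2)+\varrho(1-2\theta)\big[\theta\Delta+(1-2\theta)(e_b-e_a)\big]+\cO(\eps).
\end{equation}

At $\theta=0$ the explicit part of \eqref{eq:lyap} equals $\varrho(e_b-e_a)$. Since $e_b/e_a\to1/\gamma$, this is positive and of exact order $\sqrt\eps$ if $\gamma<1$. At $\theta=1$ it equals $2\varrho m$, which is positive and of exact order $\sqrt\eps$ if $\gamma\delta<1$. For small $\eps$, and $\theta$ close to the relevant endpoint, the bifurcation is therefore subcritical.

Now decrease $\eps$ slightly, keeping $\sigma$ and $\xi$ fixed. Since $G_H'<0$, the equilibrium becomes a sink, surrounded in $\mathcal M$ by a small repelling periodic orbit. A point of $\mathcal M$ just outside this orbit lies in the forward invariant box $(0,1)\times(0,1/\gamma)\times(0,\xi_a)\times(0,\hat\xi_b)$. By the Poincar\'e--Bendixson theorem, its $\omega$-limit set is a second periodic orbit.\qed

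\section{Dynamics}\label{sec:dynamics}

In this section we prove Proposition~\ref{prop:key}. Throughout, $\xi\in\Lambda\subset\mathcal Q$, $\eps\le1$, $\sigma$ is small, and $t$ denotes \emph{slow} time. The constants $c>0$, and those implied by $\lesssim$, $\gtrsim$ and $\asymp$, depend only on $\gamma,\delta,\Lambda$ unless we say otherwise.

\subsection{A priori estimates for periodic orbits}\label{sec:apriori}

With $(\gamma_a,\delta_a)=(1,1)$ and $(\gamma_b,\delta_b)=(\gamma,\delta)$, the equations are
\begin{equation}\label{eq:first}
\begin{aligned}
\dot x&=\delta_a(X-x),&\qquad\eps\dot X&=\gamma_a(f(y)-X),\\
\dot y&=\delta_b(Y-y),&\eps\dot Y&=-\gamma_b(g(x)+Y),
\end{aligned}
\end{equation}
where $X=\xi_ar_a-p_a^*$ and $Y=\xi_br_b-p_b^*$. Let $\phi(u)=\me^u/(1+\me^u)$. The function $h^+(1+\sigma u)=\phi(\sigma^{-1}\log(1+\sigma u))$ is smooth up to $\sigma=0$. By the implicit function theorem,
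\[
(p_a^*,p_b^*)=(1,1)+\sigma(u^*,v^*)+\cO(\sigma^2),\qquad\phi(v^*)=1/\xi_a,\quad1-\phi(u^*)=1/\hat\xi_b .
\]
In particular $\sigma^2G\to G_0$. Using also $(h^+)'(p)\le\sigma^{-1}\me^{-(1/\sigma-1)|\log p|}$, we obtain for $0\le p_b\le\hat\xi_b$
\begin{equation}\label{eq:fbounds}
|f(y)|\asymp\min\{1,|y|/\sigma\},\qquad f'(y)\lesssim\sigma^{-1}\me^{-c|y|/\sigma}.
\end{equation}
The same bounds hold for $g$ when $0\le p_a\le\xi_a$.

Let $\mathcal C$ be a periodic orbit with minimal period $T$. On $\mathcal C$ the quantities $x,y,X,Y,\dot x,\dot y$ are $\cO(1)$. By Section~\ref{sec:A1}, $(x,y)$ solves a planar system whose only equilibrium is the origin, and whose Jacobian has a positive upper right entry and a negative lower left entry. Hence both $(x,y)$ and $(\dot x,\dot y)$ cross the coordinate axes only transversely and clockwise. The first vector traces a Jordan curve around the origin, and the second is its tangent vector, so each makes exactly one turn. Therefore $x$ and $y$ each have two zeros and two critical points per period.

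The four zeros divide the period into \emph{quarters}. Let $[t_0,t_1]$ be the quarter on which $x,y\ge0$, so that $x(t_0)=y(t_1)=0$. Let $[t_{-1},t_0]$ be the preceding quarter. From $X(t_0)>0$, $Y(t_{-1})>0$ and \eqref{eq:first} we get
\begin{equation}\label{eq:signs}
X>0\ \text{ and }\ \me^{\delta_at}x\ \text{ is increasing on }[t_0,t_1],\qquad Y>0\ \text{ on }[t_{-1},t_0].
\end{equation}
The rotation $(x,y)\mapsto(-y,x)$ exchanges the two genes and preserves the form of \eqref{eq:first} and \eqref{eq:fbounds}. An estimate proved for one quarter thus holds for all four.

Let $S=\oint y\,dx>0$ be the area enclosed by the projection of $\mathcal C$.

\begin{lemma}\label{lem:area}
We have $S\lesssim\eps$ and $T\gtrsim\sqrt\eps$.
\end{lemma}

\begin{proof}
Integrals without limits are taken over one period. Multiply the two equations in \eqref{eq:second} by $y$ and $x$ respectively, integrate and subtract. This gives
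\begin{equation}\label{eq:id1}
(A_1+B_1)S+(A_0-B_0)\int xy=\int\big(A_0yf(y)+B_0xg(x)\big).
\end{equation}
Multiplying instead by $\dot y$ and $\dot x$ gives $\int\ddot x\dot y+A_1\int\dot x\dot y=A_0S$ and $\int\ddot x\dot y-B_1\int\dot x\dot y=B_0S$. Hence
\[
\int\ddot x\dot y=\omega^2S,\qquad\int\dot x\dot y=\frac{A_0-B_0}{A_1+B_1}\,S .
\]
Applying the computation behind \eqref{eq:id1} to the differentiated equations, we obtain
\begin{equation}\label{eq:id2}
(A_1+B_1)\,\Omega^2S=\int\big(A_0f'(y)\dot y^2+B_0g'(x)\dot x^2\big).
\end{equation}

Put $E_0=\int(yf(y)+xg(x))$ and $E_1=\int(f'(y)\dot y^2+g'(x)\dot x^2)$. The numbers $A_j,B_j,\Omega^2$ are all $\asymp1/\eps$, and $|xy|\lesssim yf(y)+xg(x)$ by \eqref{eq:fbounds}. So \eqref{eq:id1} and \eqref{eq:id2} give
\begin{equation}\label{eq:EE}
\eps E_1\asymp S\lesssim E_0 .
\end{equation}
Since $x$ and $y$ have bounded speed and two monotone pieces each, $E_1\lesssim1$. Thus $S\lesssim\eps$.

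For the second claim we may assume that $T$ is below a small constant. By \eqref{eq:EE} it suffices to prove $E_1\gtrsim T^{-2}E_0$. Let $M=\max y$, and let $t''<t_1$ be the time at which $y$ descends through $M/2$. Between the maximum and $t''$ there is a time $t'$ with $\dot y(t')\le-M/(2T)$. As $T$ is small, $-Y(t')\gtrsim M/T$, and then $t'>t_0$ by \eqref{eq:signs}. The variable $-Y$ is negative at $t_0$ and relaxes towards $g(x)$. Hence
\[
M/T\lesssim-Y(t')\le\max_{[t_0,t']}g(x)\lesssim\min_{[t',t_1]}g(x),
\]
where the last step uses \eqref{eq:signs} and \eqref{eq:fbounds}. It follows that $-Y\gtrsim M/T$, and so $-\dot y\gtrsim M/T$, on all of $[t',t_1]$. Therefore
\[
\int_{t''}^{t_1}f'(y)\dot y^2\gtrsim\frac MT\,f(M/2)\gtrsim\frac1{T^2}\int_{\{y>0\}}yf(y).
\]
Adding the four rotated versions of this inequality gives $E_1\gtrsim T^{-2}E_0$.
\end{proof}

\begin{lemma}\label{lem:quarter}
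For each $\vartheta\in(0,1]$ there are $M_\vartheta,c_\vartheta>0$ with the following property. If $\max\{\vartheta\eps,M_\vartheta\sigma\}\le\ell\le1$ and $[t-\ell,t]\subset[t_0,t_1]$, then $x(t)\ge c_\vartheta\ell$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\vartheta$. Shift the interval to $[0,\ell]$. Let $\underline y>0$ be the minimum of $y$ on $[\ell/8,\ell/4]$, and let $\underline x>0$ be the minimum of $x$ on $[\ell/2,\ell]$. Since $X>0$ and $\ell\gtrsim\eps$, we have $X\gtrsim f(\underline y)$ on $[3\ell/16,\ell/4]$. Hence $\underline x\gtrsim\ell f(\underline y)$.

The function $\tilde y=\me^{\delta_bt}y\ge0$ satisfies
\[
-\ddot{\tilde y}-k\dot{\tilde y}=\eps^{-1}\gamma_b\delta_b\me^{\delta_bt}g(x)\ge0,\qquad k=\gamma_b/\eps-\delta_b .
\]
The Dirichlet Green function of this operator on $[0,\ell]$ is non-negative. For $t\le t'$ it equals $\psi(t)\psi(\ell-t')/\psi(\ell)$, where $\psi(t)=\int_0^t\me^{-ku}du$. We have $\psi\asymp\eps$ on $[\ell/8,\ell]$. The boundary values contribute a non-negative term. Keeping only $t'\in[\ell/2,3\ell/4]$ in the Green representation, we find $\underline y\gtrsim\ell g(\underline x)$.

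By \eqref{eq:fbounds}, $m=\min\{\underline x,\underline y\}>0$ satisfies $m\ge c\ell\min\{1,m/\sigma\}$. If $c\ell>\sigma$, this forces $m\ge c\ell$.
\end{proof}

\begin{lemma}\label{lem:size}
We have $\sqrt\eps\lesssim T\lesssim\sigma+\sqrt\eps$, and $|x|+|y|\lesssim T$ on $\mathcal C$. If $\eps/\sigma^2$ is sufficiently large, then $|x|+|y|\asymp\sqrt\eps$ on $\mathcal C$.
\end{lemma}

\begin{proof}
The bound $|x|+|y|\lesssim T$ holds because the speed is bounded. Lemma~\ref{lem:quarter} with $\ell=1$ gives $g(x)\gtrsim1$ on $[t_0+1,t_1]$, and this drives $y$ to zero in bounded time. So $T\lesssim1$, and $\ell=\min\{T/4,1\}$ satisfies $\ell\asymp T\gtrsim\sqrt\eps\ge\eps$.

Suppose that $\ell/\sigma$ exceeds a large constant. Some quarter has length at least $\ell$. By Lemma~\ref{lem:quarter} it ends at distance $\gtrsim\ell$ from the origin, so the next quarter has length $\gtrsim\ell$. Repeating this with smaller values of $\vartheta$, we find that all four crossings of the axes occur at distance $\gtrsim\ell$. Thus $|x|+|y|\gtrsim\ell$ for a time $c\ell$ after each crossing, and Lemma~\ref{lem:quarter} gives the same bound on the rest of each quarter. Hence $\ell^2\lesssim S\lesssim\eps$. This proves the remaining claims.
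\end{proof}

Since $G\asymp\sigma^{-2}$ and $G_H\asymp1/\eps$, the inequality $G>G_H$ implies $\sigma\lesssim\sqrt\eps$. The estimates for the period and the diameter therefore follow from Lemma~\ref{lem:size}, once the rest of Proposition~\ref{prop:key}(i) is known.

By passing to subsequences, it suffices to prove the remaining statements along sequences with $\sigma\to0$ and convergent $\xi$ that lie in one of the three regimes below. In the second and third regimes $G>G_H$ is automatic.

\subsection{The regime $\eps=\cO(\sigma^2)$}

Let $\eps=\nu\sigma^2$ with $\nu$ bounded, and put $(x,y)=\sigma(u,v)$. This is essentially the scaling chart of \cite{JKS}, where the Hamiltonian structure used below was observed. By Lemma~\ref{lem:size}, all periodic orbits lie over a fixed compact set of the $(u,v)$-plane. Define $U,V$ by
\[
U'(u)=\delta g(\sigma u),\qquad V'(v)=f(\sigma v),\qquad U(0)=V(0)=0 .
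\]
These functions are smooth up to $\sigma=0$, where we denote them by $U_0,V_0$.

In the time $t/\sigma$, system \eqref{eq:first} is slow-fast with small parameter $\mu=\nu\sigma$. Its critical manifold $X=V'$, $\delta Y=-U'$ is normally attracting. Over a large compact set, Fenichel's theorem \cite{Fenichel} gives an attracting slow manifold, of any prescribed finite smoothness in the variables and parameters, which contains all invariant sets close to the critical manifold. By variation of constants, this includes $q$ and all periodic orbits. On this manifold $X=V'+\mu U'V''+\cO(\sigma^2)$ and $\delta Y=-U'+\mu\gamma^{-1}U''V'+\cO(\sigma^2)$. The reduced vector field is therefore
\begin{equation}\label{eq:nearham}
\big(V',\,-U'\big)+\sigma\big(\nu U'V''-u,\ \nu\gamma^{-1}U''V'-\delta v\big)+\cO(\sigma^2),
\end{equation}
and it vanishes at the origin. The divergence of the second bracket is $\nu(1+\gamma^{-1})U''V''-(1+\delta)$. Put
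\[
\mathcal A(h)=\iint_{U_0+V_0\le h}du\,dv,\qquad\mathcal B(h)=\iint_{U_0+V_0\le h}U_0''V_0''\,du\,dv,\qquad\mathcal R=\frac{\mathcal B}{\mathcal A}.
\]
By the Morse lemma, $\mathcal A$ and $\mathcal B$ are smooth on $[0,\infty)$ with simple zeros at $0$, so $\mathcal R$ is smooth there too. The next lemma is proved in Appendix~\ref{app:melnikov}.

\begin{lemma}\label{lem:melnikov}
$\mathcal R'(h)<0$ for all $h\ge0$.
\end{lemma}

Let $\Pi(\rho)$ be the return map of \eqref{eq:nearham} after one full turn from $(\rho,0)$, for $\rho$ in a large interval $[-\rho_0,\rho_0]$. In polar coordinates with a signed radius, $\Pi$ is smooth through $\rho=0$. The difference $U(\Pi(\rho))-U(\rho)$ vanishes for $\sigma=0$, and vanishes to second order at $\rho=0$. By Green's formula,
\[
U(\Pi(\rho))-U(\rho)=\sigma\mathcal A(U_0(\rho))\,\mathcal D(\rho),\qquad
\mathcal D(\rho)=\nu(1+\gamma^{-1})\mathcal R(U_0(\rho))-(1+\delta)+\cO(\sigma),
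\]
with the error measured in $C^2[-\rho_0,\rho_0]$.

If $\mathcal D$ has a zero, then $\nu\gtrsim1$. By Lemma~\ref{lem:melnikov}, the only critical point of $\mathcal R\circ U_0$ is a non-degenerate maximum at $0$. For small $\sigma$ it follows that $\mathcal D$ has exactly one critical point, which is a maximum, and that $\mathcal D''(0)<0$.

A periodic orbit gives two zeros $\rho_-<0<\rho_+$ of $\mathcal D$. Hence $\mathcal D'(\rho_+)<0$ and $\mathcal D(0)>0$. The first inequality says that $\Pi'(\rho_+)<1$, so the orbit is hyperbolic and attracting. The second says that $\Pi'(0)>1$, so $G>G_H$.

If $G=G_H$, then $\Pi(\rho)=\rho+l\rho^3+\cO(\rho^4)$, where $l$ has the sign of the first Lyapunov coefficient. So $\mathcal D(0)=0$, and $\mathcal D''(0)<0$ gives $l<0$. This proves Proposition~\ref{prop:key}(ii).

\subsection{The regime $\sigma^2\ll\eps\ll1$}

No relation between $\eps$ and $\sigma$ is assumed beyond $\eps\to0$ and $\eps/\sigma^2\to\infty$. The tangent planes of $\mathcal M$ along $\mathcal C$ give a positive periodic solution of \eqref{eq:ric2}. In slow time the coefficients are
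\[
(a_1,a_2,b_1,b_2)=(1,1/\eps,\delta,\gamma/\eps),\qquad\varphi_a=A_0f'(y),\qquad\varphi_b=B_0g'(x).
\]
The two normal multipliers of $\mathcal C$ lie inside the unit circle by (H2). The remaining non-trivial multiplier is $\exp\int(m_a+m_b-1-\delta)$. Evaluating \eqref{eq:ric2} at the maxima of $m_a$ and $m_b$ gives $m_a,m_b\lesssim\eps\max(\beta_a\beta_b)$. It therefore suffices to show that $\eps\beta_a\beta_b\to0$ uniformly on $\mathcal C$. By \eqref{eq:ric2},
\begin{equation}\label{eq:beta}
\beta_a(t)\lesssim\frac1\eps\int_0^\infty\me^{-cu/\eps}f'(y(t-u))\,du,\qquad
\beta_b(t)\lesssim\frac1\eps\int_0^\infty\me^{-cu/\eps}g'(x(t-u))\,du .
\end{equation}

By Lemma~\ref{lem:size} there is a $\rho\asymp\sqrt\eps$ such that $\max\{|x|,|y|\}\ge2\rho$ on $\mathcal C$. Note that $\rho\gg\eps$ and $\rho\gg\sigma$. Suppose that $|x(t)|\ge2\rho$. Then $|x|\ge\rho$ on $[t-c\rho,t]$, so on this interval $g(x)$ is within $o(1)$ of one of the two values $1$ and $1-\hat\xi_b$. Since $y=o(1)$, system \eqref{eq:first} gives
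\begin{equation}\label{eq:speed}
\dot y(t)=-\delta+o(1)\ \text{ if }x(t)\ge2\rho,\qquad\dot y(t)=\delta(\hat\xi_b-1)+o(1)\ \text{ if }x(t)\le-2\rho .
\end{equation}

On a time interval of length $\eps$, either $|y|<2\rho$ throughout or $|y|\ge\rho$ throughout. In the first case $y$ is monotone with speed $\gtrsim1$, by \eqref{eq:speed}. In the second case $f'(y)\lesssim1/\rho$, by \eqref{eq:fbounds}. In both cases the integral of $f'(y)$ over the interval is $\cO(1)$. The same holds for $g'(x)$, so \eqref{eq:beta} and \eqref{eq:fbounds} yield
\[
\beta_a,\beta_b\lesssim\min\{1/\eps,1/\sigma\}.
\]
If $|x(t)|\ge2\rho$, splitting the second integral in \eqref{eq:beta} at $u=c\rho$ gives the better bound $\beta_b(t)\lesssim\sigma^{-1}\me^{-c\rho/\sigma}+\eps^{-1}\me^{-c\rho/\eps}$. If $|y(t)|\ge2\rho$, this bound holds for $\beta_a(t)$. At all times, therefore,
\[
\eps\beta_a\beta_b\lesssim\frac\eps{\sigma^2}\,\me^{-c\sqrt\eps/\sigma}+\frac1\eps\,\me^{-c/\sqrt\eps}\longrightarrow0 .
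\]
So $\mathcal C$ is hyperbolic and attracting.

We can also read off the area. During each of the two passages through $|y|<2\rho$, the value $f(y)$ changes by $\xi_a+o(1)$ in modulus. By \eqref{eq:speed}, $\int f'(y)\dot y^2\to\delta\xi_a\hat\xi_b$. Likewise $\int g'(x)\dot x^2\to\xi_a\hat\xi_b$. Now \eqref{eq:id2} gives $\gamma(1+\delta)S/\eps\to\delta(1+\gamma)\xi_a\hat\xi_b$, which is the formula in assertion~\ref{A2}(d).

\subsection{The regime $\eps\to\eps_*>0$}

Here $T\asymp1$, $|x|+|y|\asymp1$, and $\ddot x,\ddot y$ are bounded. Along a subsequence, $(x,y)$ converges in $C^1$ to a periodic function with four quarters of positive length. We keep the same notation for the limit.

By Lemma~\ref{lem:quarter}, the limit has $x>0$ on $(t_0,t_1]$. So $y\ge0$ solves a linear second-order equation with constant negative forcing on this quarter, and cannot have a double zero there. Thus $y>0$ on $[t_0,t_1)$ and $\dot y(t_1)<0$. The limit is therefore a periodic orbit, with four transverse switchings, of the \emph{relay system} in which $f$ and $g$ are replaced by their limiting step functions.

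The monodromy matrices, based at an interior point of a quarter, also converge. Indeed, by transversality the measures $f'(y(t))\,dt$ converge to point masses of size $\xi_a/|\dot y|$ at the zeros of $y$, and similarly for $g'(x(t))\,dt$. Solutions of the variational equation of \eqref{eq:first} are uniformly bounded by Gronwall's inequality. Their $x$- and $y$-components, which these measures multiply, are then uniformly Lipschitz. So we may pass to the limit in the integrated variational equation. The resulting jumps in the $X$- and $Y$-components are exactly those caused by shifting the switching times of the relay system. It remains to prove the following.

\begin{lemma}
The three non-trivial multipliers of the limiting relay orbit lie inside the unit circle.
\end{lemma}

\begin{proof}
Let $t_j$ be the switching times, $\ell_j=t_{j+1}-t_j$, and $s_j>0$ the speed of the coordinate that vanishes at $t_j$. Set $t_{-1}=0$ and abbreviate $(\ell,s,\ell',s')=(\ell_{-1},s_{-1},\ell_0,s_1)$. With $c_1=\delta_b$, $c_2=\gamma_b/\eps_*$ and $\partial=d/dt$, the positive arc of $y$ solves
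\[
(\partial+c_1)(\partial+c_2)y=u(t),\qquad y(0)=0,\quad\dot y(0)=s .
\]
Here $u$ is a positive constant for $t<\ell$ and a negative constant for $t>\ell$. The arc ends at $t_1=\ell+\ell'$ with $\dot y=-s'$. For nearby data this defines a smooth map $\mathcal H(\ell,s)=(\ell',s')$. We claim that
\begin{equation}\label{eq:claim}
D\mathcal H\ \text{ has positive entries},\qquad D\mathcal H\binom\ell s<\binom{\ell'}{s'}\ \text{ componentwise}.
\end{equation}

Let $Y_i=\dot y+c_iy$. On the periodic orbit, $c_2Y_1$ and $c_1Y_2$ are exponentially weighted averages of the past forcing, so they lie strictly between its two values. Hence $\dot Y_1=u-c_2Y_1$ and $\dot Y_2=u-c_1Y_2$ have the sign of $u$. Since $(\partial+c_1)\dot y=\dot Y_1$ and $\dot y(0)>0$, it follows that $\dot y>0$ on $[0,\ell]$.

Let $e$ be a variation of $y$ on the second part of the arc, with time measured from the switch. The corresponding variations of $\ell'$ and $s'$ are
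\begin{equation}\label{eq:var}
\frac{e(t_1)}{s'}\quad\text{and}\quad\frac{\mathcal W(t_1)}{s'},\qquad\text{where}\quad\mathcal W=\dot y\dot e-\ddot ye=\dot y\,(\dot e+c_1e)-\dot Y_1e .
\end{equation}
If we increase $\ell$, then $(e,\dot e+c_1e)$ starts from $(\dot y,\dot Y_1)(\ell^-)$, which is a positive vector. If we increase $s$, it also starts from a positive vector. In both cases $e$ solves the homogeneous equation, so this vector stays positive. As $\dot Y_1<0$ after the switch, the Wronskian $\mathcal W$ is positive at $\ell^+$, and hence also at $t_1$. This proves the first part of \eqref{eq:claim}.

For the second part, let $y(t;\ell,s)$ denote the arc with data $(\ell,s)$. The function $k^{-2}y(kt;k\ell,ks)$ solves the problem with data $(\ell,s)$, the same forcing, and rates $kc_1,kc_2$. Its end data are $k^{-1}\mathcal H(k\ell,ks)$. Its derivative $e$ with respect to $k$, at $k=1$, satisfies
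\[
(\partial+c_1)(\partial+c_2)e=-c_1(\partial+c_2)y-c_2(\partial+c_1)y,\qquad e(0)=\dot e(0)=0 .
\]
Hence $e=-c_1I_1-c_2I_2$, where $I_i(t)=\int_0^t\me^{-c_i(t-t')}y(t')\,dt'>0$. Using $y(t_1)=0$, we find
\[
e(t_1)<0,\qquad\mathcal W(t_1)=\sum_{i=1}^2c_iI_i(t_1)\dot Y_i(t_1)<0 .
\]
By \eqref{eq:var}, both components of $k^{-1}\mathcal H(k\ell,ks)$ have negative derivative at $k=1$. This completes the proof of \eqref{eq:claim}.

By transversality, $(\ell_{j-1},s_{j-1},s_j)$ are local coordinates on the $j$th switching hyperplane. The transition to the next hyperplane is
\[
(\ell_{j-1},s_{j-1},s_j)\mapsto(\ell_j,s_j,s_{j+1}),\qquad(\ell_j,s_{j+1})=\mathcal H_j(\ell_{j-1},s_{j-1}),
\]
where each $\mathcal H_j$ satisfies \eqref{eq:claim}. In logarithmic coordinates the derivative of this transition is a non-negative matrix. Its first and third rows have sums less than $1$, and its second row is $(0,0,1)$. In the product of two such matrices all row sums are less than $1$. So the derivative of the full return map has spectral radius less than $1$.
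\end{proof}

This completes the proof of Proposition~\ref{prop:key}, and of Theorem~\ref{thm:main}.

\section{Discussion and outlook}\label{sec:outlook}

Theorem~\ref{thm:main} separates three questions about \eqref{eq:main}. A protein-only description exists regardless of the parameters. Its closeness to the QSSR in the mRNA variables is governed by $\eps/\sigma$, as shown in \cite{JKS}. For $\eps\le1$ the long-term behaviour is governed by $\eps/\sigma^2$. In particular, for $\xi\in\Lambda$ and small $\sigma$, no equilibrium or periodic orbit bifurcates in the region $\eps\asymp\sigma$.

Several problems remain open. We have not classified the dynamics when $\xi$ approaches $\partial\mathcal Q$ or infinity as $\sigma\to0$, or when $\sigma$ is not small. By assertion~\ref{A3}, a classification for all parameters must allow several cycles. The graph in assertion~\ref{A1} is only shown to be $C^1$, whereas \cite{JKS} obtains any finite smoothness for small $\eps/\sigma$. Finally, the example in Appendix~\ref{app:network} shows that not every network admits a reduction for all parameter values, and it would be interesting to characterise the interaction graphs that do.

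\appendix

\section{Proof of Lemma \ref{lem:graph}}\label{app:graph}

Call a $C^1$ map $\Phi:\R^N\to\R^N$ \emph{admissible} if $D\Phi\in\mathcal J$ everywhere. For solutions starting on its graph, the derivative of $p(0)\mapsto p(t)$ is the fundamental matrix of $\delta p'=(J(t)-\Gamma_1)\delta p$. By (H1), its inverse is bounded uniformly in $p(0)$. By Hadamard's global inverse function theorem, $p(0)\mapsto p(t)$ is a diffeomorphism of $\R^N$. So the time-$t$ image of the graph is the graph of a $C^1$ map $\mathcal T_t\Phi$. This map has slope $J(t)$, and is admissible for $t\ge T_0$.

Let $\Phi^0,\Phi^1$ be admissible. Since $\mathcal J$ is convex, so is $\Phi^s=(1-s)\Phi^0+s\Phi^1$ for $s\in[0,1]$. Differentiate $w(t)=(\mathcal T_t\Phi^s)(p(t))$ with respect to $s$ at fixed $p(0)$. This shows that $(\partial_s\mathcal T_t\Phi^s)(p(t))$ is the normal component $z(t)$ of a variation with $z(0)=(\Phi^1-\Phi^0)(p(0))$. By (H2),
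\begin{equation}\label{eq:contraction}
\|\mathcal T_t\Phi^1-\mathcal T_t\Phi^0\|_\infty\le C\me^{-\lambda t}\|\Phi^1-\Phi^0\|_\infty .
\end{equation}

Put $\Phi_0(p)=J_0p$ and $\Phi_t=\mathcal T_t\Phi_0$. We have
\[
(w-J_0p)'=-(\Gamma_2+J_0)(w-J_0p)+F(p)-F_\infty p,
\]
so $\|\Phi_s-\Phi_0\|_\infty$ is bounded for $s\in[T_0,2T_0]$. For these $s$, \eqref{eq:contraction} gives $\|\Phi_{t+s}-\Phi_t\|_\infty=\cO(\me^{-\lambda t})$. Hence $\Phi_t$ converges uniformly to a map $\Phi$, whose graph is invariant by continuity of the flow.

Fix a large $T$. For $t\ge T+T_0$, the matrix $D\Phi_t(p)$ is obtained by solving the Riccati equation, from an initial value in $\mathcal J$, along the orbit segment of length $T$ that ends at $(p,\Phi_t(p))$. These segments converge as $t\to\infty$, locally uniformly in $p$. By continuous dependence and (H3), $\limsup_{t,t'\to\infty}\|D\Phi_t-D\Phi_{t'}\|$ is bounded on compact sets by a quantity that tends to zero as $T\to\infty$. So $\Phi$ is $C^1$ and admissible. Finally, \eqref{eq:attract} follows by applying \eqref{eq:contraction} to $\Phi$ and to its vertical translate through $(p(0),w(0))$.\qed

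\section{Proof of Theorem \ref{thm:network}}\label{app:network}

We may assume $L>0$. Extend each $\mathcal F_i$ evenly in each variable. As $n_j>1$, the extension is $C^1$ and bounded, with the same $L$. With $w_i=\eps\kappa_ir_i$, the network takes the form \eqref{eq:abstract}, where $\Gamma_1=\eps\operatorname{diag}(\delta_i)$, $\Gamma_2=\operatorname{diag}(\gamma_i)$ and $F_\infty=J_0=0$. In the operator norm induced by the maximum norm, $\|DF\|\le\eps L$.

Let $\mathcal J$ be the ball of radius $j=2\eps L/\eta<\eta/2$. In the sense of upper Dini derivatives, \eqref{eq:riccati} gives
\[
\|J\|'\le\eps L-\eta\|J\|+\|J\|^2 .
\]
The right-hand side is negative at $\|J\|=j$, which proves (H1). Moreover,
\[
|z|'\le-(\min_i\gamma_i-j)|z|,\qquad\|J-\tilde J\|'\le-(\eta-2j)\|J-\tilde J\|,
\]
which proves (H2) and (H3). Lemma~\ref{lem:graph} provides the graph, with $\Psi_i=\Phi_i/(\eps\kappa_i)$.

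The region $0\le\gamma_ir_i\le\sup\mathcal F_i$ is forward invariant and contains the graph of $\Phi_0=0$. It therefore contains the limiting graph, and the part of this graph over $[0,\infty)^N$ is forward invariant. The distance estimate follows from $\|D\Phi\|\le j$ and the invariance equation $F-\Gamma_2\Phi=D\Phi\,(\Phi-\Gamma_1p)$.

For optimality, take a single self-repressing gene, so that $\mathcal F_1$ is a decreasing Hill function. Choose $\delta_1$ so that the equilibrium lies at the point of steepest slope. The characteristic polynomial is $(\lambda+\gamma_1)(\lambda+\eps\delta_1)+\eps L$, with discriminant $\eta^2-4\eps L$. As soon as $2\sqrt{\eps L}>\eta>0$, the equilibrium is a focus. An attracting graph would have to contain it, but no invariant $C^1$ curve passes through a focus.\qed

\section{Proof of Lemma \ref{lem:melnikov}}\label{app:melnikov}

Put $k_a=\xi_a$ and $k_b=\delta\hat\xi_b$. Then
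\[
V_0'(v)=k_a\big(\phi(v+v^*)-\phi(v^*)\big),\qquad U_0'(u)=k_b\big(\phi(u+u^*)-\phi(u^*)\big).
\]
In the variable $z=\phi(v+v^*)\in(0,1)$, with $z^*=\phi(v^*)$, we have
\[
V_0=-k_a\big[z^*\log z+(1-z^*)\log(1-z)\big]+\mathrm{const},\qquad dv=\frac{dz}{z(1-z)},\qquad V_0''\,dv=k_a\,dz .
\]
So for $\lambda>0$ both $\int\me^{-\lambda V_0}dv$ and $\int V_0''\me^{-\lambda V_0}dv$ are multiples of Euler Beta integrals. The identity $\mathrm B(a+1,b+1)=\frac{ab}{(a+b)(a+b+1)}\mathrm B(a,b)$ gives
\[
V_0''(0)\int_\R\me^{-\lambda V_0}dv=\Big(1+\frac1{k_a\lambda}\Big)\int_\R V_0''\me^{-\lambda V_0}dv .
\]
The same holds for $U_0$ with $k_b$. Multiplying the two identities gives a relation between the Laplace transforms of $\mathcal A$ and $\mathcal B$. Inverting it, we obtain
\begin{equation}\label{eq:volterra}
\frac{U_0''(0)V_0''(0)}{\mathcal R(h)}=1+\int_0^h\Big(\frac1{k_a}+\frac1{k_b}+\frac s{k_ak_b}\Big)\frac{\mathcal B(h-s)}{\mathcal B(h)}\,ds .
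\end{equation}

In the coordinates $(\phi(u+u^*),\phi(v+v^*))$ the function $U_0+V_0$ is convex, and $\mathcal B(h)$ is $k_ak_b$ times the area of its sublevel set. By the Brunn--Minkowski inequality, $\sqrt{\mathcal B}$ is concave. It is also strictly increasing, so $\mathcal B'/\mathcal B$ is strictly decreasing. Hence $\partial_h\big(\mathcal B(h-s)/\mathcal B(h)\big)>0$ for $0<s<h$, and the right-hand side of \eqref{eq:volterra} has positive derivative for $h>0$. Near $h=0$ it equals $1+\frac12(k_a^{-1}+k_b^{-1})h+\cO(h^2)$, so its derivative at $0$ is positive as well.\qed

\begin{thebibliography}{99}

\bibitem{Birkhoff} G.~Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957).

\bibitem{Edwards} R.~Edwards, A.~Machina, G.~McGregor and P.~van den Driessche, \emph{A modelling framework for gene regulatory networks including transcription and translation}, Bull. Math. Biol. 77 (2015).

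\bibitem{FG} E.~Farcot and J.-L.~Gouz\'e, \emph{Periodic solutions of piecewise affine gene network models with non uniform decay rates: the case of a negative feedback loop}, Acta Biotheor. 57 (2009).

\bibitem{Fenichel} N.~Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations 31 (1979).

\bibitem{Hastings} S.~P.~Hastings, \emph{On the uniqueness and global asymptotic stability of periodic solutions for a third order system}, Rocky Mountain J. Math. 7 (1977).

\bibitem{HTW} S.~Hastings, J.~Tyson and D.~Webster, \emph{Existence of periodic solutions for negative feedback cellular control systems}, J. Differential Equations 25 (1977).

\bibitem{IL} A.~F.~Ivanov and B.~Lani-Wayda, \emph{The strong unstable manifold and periodic solutions in differential delay equations with cyclic monotone negative feedback}, arXiv:2408.06548.

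\bibitem{JKS} S.~Jelbart, K.~U.~Kristiansen and P.~Szmolyan, \emph{Switching, multiple time-scales and geometric blow-up in a low-dimensional gene regulatory network}, arXiv:2504.20467.

\bibitem{KGM} R.~Katz, G.~Giordano and M.~Margaliot, \emph{Instability of equilibrium and convergence to periodic orbits in strongly 2-cooperative systems}, arXiv:2503.09155.

\bibitem{KR} L.~A.~Kondratieva and A.~V.~Romanov, \emph{Inertial manifolds and limit cycles of dynamical systems in $\R^n$}, arXiv:1911.03932.

\bibitem{Kuznetsov} Yu.~A.~Kuznetsov, \emph{Elements of Applied Bifurcation Theory}, 3rd ed., Springer, 2004.

\bibitem{MPS} J.~Mallet-Paret and H.~L.~Smith, \emph{The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems}, J. Dynam. Differential Equations 2 (1990).

\bibitem{Miklavcic} M.~Miklav\v ci\v c, \emph{A sharp condition for existence of an inertial manifold}, J. Dynam. Differential Equations 3 (1991).

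\bibitem{PCG} C.~Poignard, M.~Chaves and J.-L.~Gouz\'e, \emph{A stability result for periodic solutions of nonmonotonic smooth negative feedback systems}, SIAM J. Appl. Dyn. Syst. 17 (2018).

\bibitem{Polynikis} A.~Polynikis, S.~J.~Hogan and M.~di Bernardo, \emph{Comparing different ODE modelling approaches for gene regulatory networks}, J. Theoret. Biol. 261 (2009).

\bibitem{Sontag} E.~D.~Sontag, \emph{Some intuition for why cooperative systems ``look 1-dimensional'' and 2-cooperative systems ``look 2-dimensional''}, arXiv:2607.27176.

\bibitem{Widder} S.~Widder, J.~Schicho and P.~Schuster, \emph{Dynamic patterns of gene regulation I: simple two-gene systems}, J. Theoret. Biol. 246 (2007).

\end{thebibliography}

\end{document}
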